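\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbf R}
\newcommand{\e}{\varepsilon}
\newcommand{\La}{\Lambda}
\newcommand{\So}{\mathcal S}
\newcommand{\Do}{\mathcal D}
\newcommand{\dg}{\,d\gamma}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\head}[1]{\bigskip\noindent{\bf #1}}
\newcommand{\fin}{\hfill$\Box$}

\title{\bf On the dimension of spectral minimal partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every $k\ge3$ and $N\ge k-1$ we prove that the spectral minimal
$k$-partitions of $S^{N-1}$ depend on at most $k-1$ variables, so that the
optimal characteristic exponent is the same in all these dimensions. In the
same range, the minimal $k$-partitions of Gauss space and of the harmonic
oscillator are cones.

\medskip\noindent
{\bf AMS subject classifications.} 35B06, 35P15, 35R35, 49Q10, 58J50.
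\end{abstract}

\section{Introduction and main results}

This paper is concerned with the role of the dimension in the problem
\[
\begin{array}{c}
\text{minimize } \max\limits_{1\le i\le k}\alpha(\omega_i)\\[6pt]
\text{among nonempty, disjoint, connected open sets }
\omega_1,\dots,\omega_k\subset S^{N-1}.
\end{array}
\tag{$\mathcal P$}
\]
Here $N\ge2$, and the {\it characteristic exponent} $\alpha(\omega)\ge0$ is
defined by $\alpha(\alpha+N-2)=\lambda_1(\omega)$, where $\lambda_1$ is the
first Dirichlet eigenvalue. The minimizers are the {\it spectral minimal
$k$-partitions} of the sphere. We denote the infimum by $\alpha_k(N)$.

The number $\alpha_k(N)$ is the slowest growth available to $k$ positive
homogeneous harmonic functions that live in disjoint cones and vanish on
their boundaries. For this reason it appears in the study of phase
separation. For instance, N. Soave and S. Terracini \cite[Theorem 1.1]{ST}
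have shown that a positive solution of
\begin{equation}\label{system}
\Delta u_i=u_i\sum_{j\ne i}u_j^2\quad\text{in }\R^N,\qquad i=1,\dots,k,
\end{equation}
can be $O(|x|^d)$ at infinity only if $d\ge\alpha_k(N)$.

If $n\le N$, an open set $\omega\subset S^{n-1}$ has the same exponent as its
{\it suspension}
\[
\{(x',x'')\in S^{N-1}\mid x'\in\R^n\setminus\{0\},\ x'/|x'|\in\omega\}.
\]
Hence $\alpha_k(N)$ is nonincreasing in $N$. It starts at $\alpha_k(2)=k/2$,
and additional variables do lower it when $k\ge4$. The question is whether
they do so indefinitely, or whether there is a dimension beyond which all
minimal partitions are suspensions.

For $k=2$ the inequality of S. Friedland and W. K. Hayman \cite{FH} gives
$\alpha_2(N)=1$. Its proof replaces the two sets by opposite caps, an
operation that has no counterpart for three or more sets.

For $k=3$, B. Helffer, T. Hoffmann-Ostenhof and S. Terracini \cite{HHT} proved
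that the minimal partition of $S^2$ consists of three equal lunes. They used
Euler's formula and a double covering of the twice punctured sphere. The
equality $\alpha_3(N)=3/2$ for all $N$ was obtained in \cite{ST}; see also
the work of R. Ognibene and B. Velichkov \cite{OV} on triple junctions. This
equality is tied to the fact that $3/2$ is the first admissible homogeneity
after $1$, which says nothing more when there are more cells. For $k\ge4$ we
know of no published result showing that $\alpha_k(N)$ is eventually constant.

A related question is whether the minimal partitions of the harmonic
oscillator are cones. M. Sundqvist \cite{Su} has recently proved this for
three cells in the plane, by a radial transplantation to $S^2$. The method
relies on the explicit form of the minimizer found in \cite{HHT}.

\medskip

We answer both questions for every $k$: {\it from dimension $k-1$ on, the
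exponent is constant, the minimal partitions of the sphere are suspensions,
and those of the oscillator are cones.} We do not compute the exponent for
$k\ge4$, and the proofs need no candidate for the minimizer.

Our starting point is an idea of M. Mari\c s \cite{M}, who developed the
reflection method of O. Lopes \cite{L}. The Borsuk--Ulam theorem provides a
hyperplane that balances several integrals at once, and the halves of a
minimizer can then be reflected into new minimizers. (A similar argument for
soap bubbles is in \cite{Hu}.) In \cite{M} this is combined with $C^1$
regularity to obtain rotational symmetry. Our unknowns are not $C^1$, and we
need invariance under translations. We therefore move to Gauss space, as
Beckner, Kenig and Pipher did for $k=2$ (see \cite[Chapter 12]{CS}). There a
half-space can be stretched onto the whole space with a strict gain of energy,
and this replaces regularity. Once the value of the problem is known to be
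independent of the dimension, a minimizer must also resist perturbations that
use an extra variable. This forces it to be homogeneous.

Reductions to $k-1$ variables were obtained, by second variation, for Gaussian
perimeter by E. Milman and J. Neeman \cite{MN} and for noise stability by
S. Heilman and A. Tarter \cite{HT}. Perturbations that are odd in an unused
variable appear in \cite{MN}, and dilations are used as test fields in
\cite{HT}. The identity in Lemma 5 is a form of the frequency formula of
C.-C. Poon \cite{P}, taken along paths of Gaussians like those of
\cite[Section 7]{CM}. That domain variations suffice for such formulas in
segregation problems is known from \cite{TT}.

\medskip

In what follows $\gamma$ is the standard Gaussian probability measure, in any
dimension. For $f\in H^1(\R^N,\gamma)$, scalar or vector valued, we put
\[
E(f)=\int|\nabla f|^2\dg,\qquad M(f)=\int|f|^2\dg,\qquad
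R(f)=\frac{E(f)}{M(f)}\quad(f\ne0).
\]
Let $\So_k(N)$ be the set of $u=(u_1,\dots,u_k)$ with
$u_i\in H^1(\R^N,\gamma)\setminus\{0\}$, $u_i\ge0$, and $u_iu_j=0$ for
$i\ne j$. Relations between Sobolev functions are understood almost
everywhere. The first result is a substitute for symmetrization.

\head{Theorem 1.} {\it Let $k\ge2$ and $N\ge k-1$. For every $u\in\So_k(N)$
there is $v\in\So_k(k-1)$ such that $R(v_i)\le R(u_i)$ for $i=1,\dots,k$.}

\bigskip

Next consider the Gaussian version of ($\mathcal P$):
\[
\text{minimize }\max_{1\le i\le k}R(u_i)\quad\text{among }u\in\So_k(N).
\tag{$\mathcal P'$}
\]
Call its value $\La_k(N)$. By Theorem 1, $\La_k(N)=\La_k(k-1)$ for all
$N\ge k-1$. We write $\La_k$ for this number.

\head{Theorem 2.} {\it Let $k\ge2$ and $N\ge k-1$. Problem
{\rm($\mathcal P'$)} has minimizers, and every minimizer $u$ has the following
properties.

{\rm a)} $R(u_i)=\La_k$ for all $i$, and the set $\{u=0\}$ has measure zero.

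{\rm b)} After a rotation, $u$ depends only on $x_1,\dots,x_{k-1}$.

{\rm c)} $u$ is positively homogeneous of degree $\La_k$.}

\bigskip

For the sphere we obtain:

\head{Theorem 3.} {\it Let $k\ge3$ and $N\ge k-1$. Then
\[
\alpha_k(N)=\alpha_k(k-1)=\La_k.
\]
Up to a rotation and to sets of measure zero, every spectral minimal
$k$-partition of $S^{N-1}$ is the suspension of a spectral minimal
$k$-partition of $S^{k-2}$.}

\bigskip

Section 2 contains the proofs, which use no regularity theory for free
boundaries. In Section 3 we draw consequences for system \eqref{system}, for
the oscillator and for sums of exponents, and we test the hypotheses on
examples.

\section{Proofs}

Integration by parts gives
$\int|x|^2f^2\dg=NM(f)+2\int f\,x\cdot\nabla f\dg$ for $f\in C_c^\infty(\R^N)$.
By Young's inequality and density,
\begin{equation}\label{hardy}
\int|x|^2|f|^2\dg\le2N\,M(f)+4E(f)\qquad\text{for }f\in H^1(\R^N,\gamma).
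\end{equation}
Together with Rellich's theorem, this shows that $H^1(\gamma)$ is compactly
embedded in $L^2(\gamma)$. We will use this as follows.

\medskip\noindent
{\bf(C)} If $v^n\in\So_k(N)$, $M(v_i^n)=1$ and $\limsup_nR(v_i^n)\le\lambda_i<\infty$
for all $i$, then a subsequence converges in $L^2(\gamma)$ and almost
everywhere to some $v\in\So_k(N)$ with $R(v_i)\le\lambda_i$ for all $i$.

\medskip

We call $u\in\So_k(N)$ {\it efficient} if every $v\in\So_k(N)$ with
$R(v_i)\le R(u_i)$ for all $i$ satisfies $R(v_i)=R(u_i)$ for all $i$. For
$e\in S^{N-1}$ let $H_e=\{x\mid x\cdot e>0\}$, and let $s_e$ be the reflection
in $e^\perp$. Given $f\in H^1(\gamma)$, the function $f^e$ equal to $f$ on
$H_e$ and to $f\circ s_e$ on $H_{-e}$ belongs to $H^1(\gamma)$.

\bigskip

{\it Proof of Theorem 1.} By induction it is enough to assume $N\ge k$ and to
find $v$ in $\So_k(N-1)$. By (C), the sum $\sum_iR(w_i)$ attains its minimum
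among the $w\in\So_k(N)$ with $R(w_i)\le R(u_i)$ for all $i$. A point of
minimum is efficient. So we may suppose that $u$ is efficient, and we put
$\lambda_i=R(u_i)$. The hyperplanes will be supplied by the following
classical fact.

\head{Borsuk--Ulam Theorem.} {\it If $N\ge k$, every continuous odd map from
$S^{N-1}$ to $\R^{k-1}$ has a zero.}

\bigskip

For $n\ge1$ and $e\in S^{N-1}$ define
\[
I_i^n(e)=\int_{H_e}\Big(|\nabla u_i|^2-\big(\lambda_i+\tfrac1n\big)u_i^2\Big)\dg,
\qquad d_i^n(e)=I_i^n(e)-I_i^n(-e).
\]
Each $d_i^n$ is odd, and is continuous by dominated convergence. Applying the
theorem to $(d_1^n-d_k^n,\dots,d_{k-1}^n-d_k^n)$ we find $e_n$ with
$d_1^n(e_n)=\dots=d_k^n(e_n)$. After replacing $e_n$ by $-e_n$ if necessary,
the common value is nonpositive. Since $I_i^n(e)+I_i^n(-e)=-M(u_i)/n$, we get
\[
I_i^n(e_n)<0\qquad\text{for }i=1,\dots,k.
\]
In particular, no $u_i$ vanishes identically on $H_{e_n}$; this is the purpose
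of the term $1/n$. Thus $u^{e_n}\in\So_k(N)$ and
$R(u_i^{e_n})<\lambda_i+1/n$.

Let $c_i^n=M(u_i^{e_n})^{1/2}$ and $v_i^n=u_i^{e_n}/c_i^n$. Along a
subsequence $e_n\to e$, $c_i^n\to c_i\ge0$, and $v^n\to v$ as in (C). We have
$v^n\circ s_{e_n}=v^n$, and $u_i=c_i^nv_i^n$ on $H_{e_n}$. Passing to the
limit, and using that $u$ is efficient, we obtain
\begin{equation}\label{limit}
v\circ s_e=v,\qquad R(v_i)=\lambda_i,\qquad u_i=c_iv_i\ \text{ on }H_e.
\end{equation}
Hence $v$ is efficient too. To conclude we need:

\head{Lemma 4.} {\it If $v\in\So_k(N)$ is efficient and $v\circ s_e=v$, then
$\partial_ev=0$.}

\bigskip

{\it Proof.} Take $e$ as the last coordinate vector. Let
$G(t)=\int_t^\infty e^{-r^2/2}\,dr$, and define an increasing diffeomorphism
$T:\R\to(0,\infty)$ by $2G(T(t))=G(t)$. It carries the one-dimensional
Gaussian measure to twice its restriction to $(0,\infty)$, and $T(t)>t$. The
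function
\[
h(t)=e^{t^2/2}G(t)=\int_0^\infty e^{-tr-r^2/2}\,dr
\]
is strictly decreasing. Logarithmic differentiation of $2G(T)=G$ gives
$T'(t)=h(T(t))/h(t)$, so $0<T'<1$.

Put $w(x',t)=v(x',T(t))$. Since $v$ is even in $x_N$, we have $M(w_i)=M(v_i)$
and
\[
E(w_i)=E(v_i)-\int\big(1-T'(t)^2\big)\,|\partial_Nv_i(x',T(t))|^2\dg(x',t).
\]
Thus $w\in\So_k(N)$, and the efficiency of $v$ forces the last integral to
vanish for every $i$. \fin

\bigskip

By Lemma 4, the function $v$ in \eqref{limit} is constant in the direction
$e$. It defines an element of $\So_k(N-1)$ with quotients $\lambda_i$, and
Theorem 1 follows. \fin

\bigskip

{\it Proof of Theorem 2.} Minimizers exist by (C). Fix one of them, $u$, and
write
\[
\La=\La_k,\qquad Q(f)=E(f)-\La M(f),\qquad \Do f=x\cdot\nabla f-\La f.
\]
We have $\La>0$, because the $u_i$ are not constant, and $Q(u_i)\le0$ for all
$i$. By Theorem 1,
\begin{equation}\label{none}
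\text{no $v$ in $\So_k(N)$ or in $\So_k(N+1)$ satisfies $Q(v_i)<0$ for all $i$.}
\end{equation}

{\it Step 1. Multipliers.} For $X\in C_c^\infty(\R^N,\R^N)$,
$\varphi\in C_c^\infty(\R^N)$ and $|\tau|$ small, the function
\[
u^\tau=\big((1+\tau\varphi)u\big)\circ(\mathrm{id}+\tau X)^{-1}
\]
belongs to $\So_k(N)$. A change of variables shows that $Q(u_i^\tau)$ is
smooth in $\tau$, with derivative at $0$ equal to
\begin{align*}
\ell_i(X,\varphi)=\int\Big[&\big(|\nabla u_i|^2-\La u_i^2\big)
(\operatorname{div}X-x\cdot X+2\varphi)\\
&-2\nabla u_i\cdot DX\,\nabla u_i+2u_i\nabla u_i\cdot\nabla\varphi\Big]\dg.
\end{align*}
The vectors $(\ell_i(X,\varphi))_{1\le i\le k}$ form a linear subspace
$\mathcal V$ of $\R^k$. We call {\it multiplier} any nonzero
$m\in[0,\infty)^k$ orthogonal to $\mathcal V$. The separation theorem for
convex sets gives, for every $q\in\R^k$:
\begin{equation}\label{sep}
\text{if }(q+\mathcal V)\cap(-\infty,0)^k=\emptyset,
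\text{ there is a multiplier $m$ with }m\cdot q\ge0.
\end{equation}
By \eqref{none} this applies to $q=0$, so multipliers exist. For any
multiplier $m$, the map $U=(\sqrt{m_1}\,u_1,\dots,\sqrt{m_k}\,u_k)$ is nonzero
and satisfies
\begin{gather}
\int\Big[\big(|\nabla U|^2-\La|U|^2\big)\varphi
+\sum_iU_i\nabla U_i\cdot\nabla\varphi\Big]\dg=0,\label{outer}\\
\int\Big[\big(|\nabla U|^2-\La|U|^2\big)(\operatorname{div}X-x\cdot X)
-2\sum_i\nabla U_i\cdot DX\,\nabla U_i\Big]\dg=0\label{inner}
\end{gather}
for all $\varphi$ and $X$ as above. We denote by $\av{f}_{a,\sigma}$ the
integral of $f$ against the Gaussian measure with mean $a$ and covariance
$\sigma I$, and we put
\[
\Phi(a,\sigma)=\av{\sigma|\nabla U|^2-\La|U|^2}_{a,\sigma}
=Q\big(U(a+\sqrt\sigma\,\cdot\,)\big).
\]

\head{Lemma 5.} {\it Let $U\in H^1(\gamma)\setminus\{0\}$ satisfy
\eqref{outer} and \eqref{inner}. Then:

{\rm i)} $\displaystyle\int\big(|U|^2+|\nabla U|^2\big)e^{|x|^2/8}\dg<\infty$.

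{\rm ii)} Let $z\in\R^N$, $\kappa=\pm1$, $a=tz$ and $\sigma=1-\kappa t^2$. For
$t>0$ such that $0<\sigma<4/3$,
\begin{equation}\label{mono}
\frac d{dt}\big(\sigma^{-\La}\Phi(a,\sigma)\big)
=-2t\,\sigma^{-\La-1}\av{|z\cdot\nabla U-\kappa t\,\Do U|^2}_{a,\sigma}.
\end{equation}

{\rm iii)} $Q(U)=0$, and $\{U=0\}$ has measure zero.}

\bigskip

{\it Proof.} i) By cut-off and mollification, \eqref{outer} holds for bounded
Lipschitz $\varphi$. Take $\varphi=\psi^2$, with
$\psi=\exp(\min(|x|^2,n)/16)$. This gives
\begin{equation}\label{agmon}
E(\psi U)=\int\big(\La\psi^2+|\nabla\psi|^2\big)|U|^2\dg.
\end{equation}
Since $|\nabla\psi|\le|x|\psi/8$, inequality \eqref{hardy} for $\psi U$ yields
\[
\int\Big(\frac{15}{16}|x|^2-2N-4\La\Big)\psi^2|U|^2\dg\le0.
\]
Outside a fixed ball the bracket is at least $(1+|x|^2)/2$, and on that ball
$\psi$ is bounded independently of $n$. So $\int(1+|x|^2)\psi^2|U|^2\dg$ is
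bounded independently of $n$. By \eqref{agmon}, so is
$\int\psi^2|\nabla U|^2\dg$. Let $n\to\infty$.

ii) Let $w=\sigma^{-N/2}\exp\big(|x|^2/2-|x-a|^2/(2\sigma)\big)$, so that
$\av f=\int fw\dg$; we omit the indices $a,\sigma$. Put $b=1-\sigma$ and
$Y=a-bx$, and let a dot denote the operator $-t\,\partial_t$. Then
$\dot\sigma=2b$ and $\dot b=-2b$, and direct differentiation gives
\[
\nabla w=\frac Y\sigma\,w,\qquad
D^2w=\Big(\frac{Y\otimes Y}{\sigma^2}-\frac b\sigma I\Big)w,\qquad
\dot w=\Delta w-x\cdot\nabla w.
\]
As $\sigma<4/3$, the function $w$ and each of its derivatives are
$O(e^{\delta|x|^2})$ for some $\delta<1/8$, locally uniformly in $t$. By i) we
may differentiate under the integral sign, integrate by parts, and take
$\varphi=w$ in \eqref{outer} and $X=\nabla w$ in \eqref{inner}.

Set $A=\av{|U|^2}$, $J=\av{|\nabla U|^2}-\La A$ and $K=\av{|\partial_YU|^2}$,
where $\partial_Y=Y\cdot\nabla$. From \eqref{outer}, an integration by parts
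and \eqref{inner}, respectively, we get
\[
\av{U\cdot\partial_YU}=-\sigma J,\qquad
\dot A=-\frac2\sigma\av{U\cdot\partial_YU}=2J,\qquad
\dot J=\frac{2K}{\sigma^2}-\frac{2b}\sigma(J+\La A).
\]
Since $\Phi=\sigma J-\La bA$, it follows that $\dot\Phi=2K/\sigma-2\La bJ$.
Therefore
\[
\frac\sigma2\,\dot\Phi-\La b\,\Phi
=K-2\La b\sigma J+\La^2b^2A=\av{|\partial_YU+\La bU|^2}.
\]
The left side equals
$-\frac t2\,\sigma^{\La+1}\frac d{dt}(\sigma^{-\La}\Phi)$, and
$\partial_YU+\La bU=t\,(z\cdot\nabla U-\kappa t\,\Do U)$. This is
\eqref{mono}.

iii) The choice $\varphi=1$ in \eqref{outer} gives $\Phi(0,1)=Q(U)=0$. Suppose
that $\{U=0\}$ has positive measure, and let $z$ be one of its Lebesgue
density points. For $0<t<1$ put $f_t(x)=U(tz+\sqrt{1-t^2}\,x)$. By
\eqref{mono} with $\kappa=1$ we have $Q(f_t)\le0$. The unit vectors
$f_t/M(f_t)^{1/2}$ are therefore bounded in $H^1(\gamma)$, hence relatively
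compact in $L^2(\gamma)$. On the other hand $|tz-z|=o(\sqrt{1-t^2})$ as
$t\to1$, so the choice of $z$ gives $\gamma(\{f_t\ne0\})\to0$. These unit
vectors thus tend to zero in measure, a contradiction. \fin

\bigskip

{\it Step 2. Proof of} a). Let $m$ be any multiplier. If $m_j=0$, then $U$
vanishes on the set $\{u_j>0\}$, which has positive measure, contrary to
Lemma 5. Hence
\begin{equation}\label{pos}
\text{all entries of every multiplier are positive.}
\end{equation}
In particular $\{u=0\}=\{U=0\}$ is a null set, and Lemma 5 i) holds for $u$.
From $\sum_im_iQ(u_i)=0$ and $Q(u_i)\le0$ we get $Q(u_i)=0$ for all $i$. This
proves a). Since a) holds for all minimizers, every minimizer is efficient.

\medskip

{\it Step 3. Proof of} b). Suppose $N\ge k$. As $u$ is efficient, the proof of
Theorem 1 provides $e$, $v$ and $c_i$ satisfying \eqref{limit} with
$\lambda_i=\La$, and $\partial_ev=0$. If $c_j=0$ for some $j$, then $u=0$ on
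$H_e\cap\{v_j>0\}$. This set has positive measure because $v_j$ is nonzero and
symmetric, which contradicts a). So all $c_i$ are positive.

It follows that $\partial_eu=0$ on $H_e$, that each $u_i$ has a nonzero trace
on $e^\perp$, and that $Q(u_i^e)=0$. Because of the traces, no $u_i$ vanishes
identically on $H_{-e}$, so $u^{-e}\in\So_k(N)$. Moreover
$Q(u_i^{-e})=2Q(u_i)-Q(u_i^e)=0$. Thus $u^{-e}$ is a symmetric minimizer, and
Lemma 4 gives $\partial_eu=0$ on $H_{-e}$ as well.

Consequently $u$ is a function of $N-1$ variables, and as such it minimizes
($\mathcal P'$) in $\R^{N-1}$. We repeat the argument until $k-1$ variables
remain.

\medskip

{\it Step 4. Proof of} c). We dilate $u$ by a factor that depends on a new
variable. Fix $X$ and $\varphi$, and let $u^\tau$ be as in Step 1. For
$(s,\tau)$ near $(1,0)$ define
\[
W_i(s,\tau)=s^{-2\La}Q\big(u_i^\tau(s\,\cdot)\big),\qquad
Z_i(s,\tau)=s^{-2\La-2}M\big((\Do u_i^\tau)(s\,\cdot)\big).
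\]
After the substitution $sx=\xi+\tau X(\xi)$, these are integrals of quadratic
forms in $(u_i(\xi),\nabla u_i(\xi))$ whose coefficients are smooth in
$(s,\tau)$. By Lemma 5 i) and dominated convergence, $W_i$ and $Z_i$ are
smooth near $(1,0)$. We have $W_i(1,0)=0$ and
$\partial_\tau W_i(1,0)=\ell_i(X,\varphi)$.

For small $\e$ and $(x,y)\in\R^N\times\R$ put
\[
v^\e(x,y)=s(y)^{-\La}\,u^\tau\big(s(y)x\big),\qquad
\text{where }s(y)=1+\e\sin y,\quad\tau=\e^2.
\]
Then $\partial_yv^\e=s'\,s^{-\La-1}(\Do u^\tau)(sx)$. Hence
$v^\e\in\So_k(N+1)$ and
\[
Q(v_i^\e)=\int_\R\Big[W_i\big(s(y),\e^2\big)
+\e^2\cos^2y\;Z_i\big(s(y),\e^2\big)\Big]\dg(y).
\]
The Gaussian means of $\sin y$, $\sin^2y$ and $\cos^2y$ are $0$,
$(1-e^{-2})/2$ and $(1+e^{-2})/2$. Taylor's formula gives
$Q(v_i^\e)=\e^2\big(q_i+\ell_i(X,\varphi)\big)+O(\e^3)$, where
\[
q_i=\frac{1-e^{-2}}4\,\partial_s^2W_i(1,0)+\frac{1+e^{-2}}2\,Z_i(1,0)
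\]
does not depend on $X$ and $\varphi$. By \eqref{none}, the set $q+\mathcal V$
does not meet $(-\infty,0)^k$. By \eqref{sep} there is a multiplier $m$ with
$m\cdot q\ge0$.

Let $U$ correspond to this $m$, and put $W(s)=\sum_im_iW_i(s,0)$ and
$Z(s)=\sum_im_iZ_i(s,0)$. Then $W(s)=s^{-2\La}\Phi(0,s^2)$ and
$Z(s)=s^{-2\La-2}\av{|\Do U|^2}_{0,s^2}$. We use \eqref{mono} with $z=0$ and
$\sigma=s^2$, taking $\kappa=1$ for $s<1$ and $\kappa=-1$ for $s>1$. It becomes
\[
W'(s)=2s(1-s^2)Z(s),\qquad\text{so that}\qquad W''(1)=-4Z(1).
\]
Therefore
\[
0\le m\cdot q=\frac{3e^{-2}-1}2\,\sum_im_i\,M(\Do u_i).
\]
Since $3e^{-2}<1$, property \eqref{pos} gives $\Do u_i=0$ for all $i$. This
means that $u$ is homogeneous of degree $\La$. \fin

\bigskip

{\it Proof of Theorem 3.} Let $g\in H^1(S^{N-1})$ have Rayleigh quotient $\mu$
on the sphere, and let $\alpha>0$. In polar coordinates, one integration by
parts in $r$ gives
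\begin{equation}\label{polar}
R(r^\alpha g)=\frac{\alpha^2+\mu}{2\alpha+N-2}.
\end{equation}
Given an admissible family $(\omega_i)$ for ($\mathcal P$), let $g_i$ be the
positive first eigenfunction of $\omega_i$, extended by zero, and let
$u_i=r^{\alpha(\omega_i)}g_i$. Then $u\in\So_k(N)$, and
$R(u_i)=\alpha(\omega_i)$ by \eqref{polar}. Hence $\La_k\le\alpha_k(N)$.

Conversely, by Theorem 2 a minimizer of ($\mathcal P'$) has the form
$u_i=r^{\La_k}g_i$, with $R(u_i)=\La_k$. Here $g_i\in H^1(S^{N-1})$, and by
\eqref{polar} its Rayleigh quotient is $\La_k(\La_k+N-2)$. Choose smooth
$g_i^n\ge0$ converging to $g_i$ in $H^1$, and set
\begin{equation}\label{smooth}
h_i^n=\Big(g_i^n-\sum_{j\ne i}g_j^n\Big)^+.
\end{equation}
These functions are Lipschitz, $h_i^n\to g_i$ in $H^1$, and for fixed $n$ the
open sets $\{h_i^n>0\}$ are disjoint. For large $n$, each of these sets has a
component whose first eigenvalue is at most the Rayleigh quotient of $h_i^n$.
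Letting $n\to\infty$ we get $\alpha_k(N)\le\La_k$. Thus $\alpha_k(N)=\La_k$
for every $N\ge k-1$.

Now let $(\omega_i)$ be a minimal partition, let $C_i$ be the open cone over
$\omega_i$, and define $u$ as in the first paragraph. It minimizes
($\mathcal P'$). After a rotation, $u=\bar u\circ p$, where $p$ is the
projection onto $\R^{k-1}$. Since $u_i>0$ on the open set $C_i$, Fubini's
theorem gives $\bar u_i>0$ almost everywhere on $p(C_i)$. The connected open
cones $p(C_i)$ are therefore disjoint; in particular none contains the origin.
Since $u_i=0$ outside $C_i$, the sets $C_i\subset p^{-1}(p(C_i))$ differ by a
null set. So $\omega_i$ is, up to a null set, the suspension of
$\omega_i'=p(C_i)\cap S^{k-2}$.

It remains to see that $(\omega_i')$ is minimal. Let
$\alpha'=\alpha(\omega_i')$, and extend the first eigenfunction of $\omega_i'$
to a positive harmonic function $f$ on $p(C_i)$, homogeneous of degree
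$\alpha'$. The restriction of $f\circ p$ to $\omega_i$ is a positive solution
of $-\Delta_{S^{N-1}}h=\alpha'(\alpha'+N-2)h$. By Barta's inequality,
$\lambda_1(\omega_i)\ge\alpha'(\alpha'+N-2)$. Hence
$\alpha(\omega_i')\le\alpha(\omega_i)\le\alpha_k(k-1)$. \fin

\section{Remarks and examples}

\noindent{\bf Remark 6.} For $k=3$, Theorem 3 reduces ($\mathcal P$) to the
division of a circle into three arcs. This gives another proof that
$\alpha_3(N)=3/2$ and that the minimizers are three equal lunes. For $k=4$ it
shows that the problem on $S^2$, studied in \cite{HHT}, determines the value
and all the minimizers in every higher dimension.

For system \eqref{system}, the lower bound of \cite{ST} on the growth of
positive solutions equals $\alpha_k(k-1)$ for all $N\ge k-1$. It is also shown
in \cite{ST} that the blow-down limits of a solution attaining this bound
define minimal partitions. By Theorem 3, the cells of each such limit are
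cylinders over cones in a common subspace of dimension $k-1$.

\head{Remark 7.} Under the substitution $\psi(x)=f(\sqrt2\,x)e^{-|x|^2/2}$, the
Rayleigh quotient of $\psi$ for $-\Delta+|x|^2$ equals $2R(f)+N$. A cut-off
followed by \eqref{smooth} shows that partitions into connected open sets give
the same infimum as ($\mathcal P'$). So, for $k\ge3$ and $N\ge k-1$, the
minimal $k$-partition energy of the harmonic oscillator in $\R^N$ is
\[
N+2\alpha_k(k-1),
\]
and the cells of every minimal partition are, up to null sets, cones with
vertex at the origin. The case $k=3$, $N=2$, with value $5$, is the one
treated in \cite{Su}.

\head{Example 8.} The restriction $N\ge k-1$ cannot be dropped.

i) The components of any $u\in\So_3(1)$ are orthogonal for both $E$ and $M$,
and the third eigenvalue of $-f''+xf'$ is $2$. Hence
$\La_3(1)\ge2>3/2=\La_3$. For $k=3$, Theorem 1 is therefore false with $k-2$
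in place of $k-1$.

ii) We have $\alpha_4(3)<2=\alpha_4(2)$. Otherwise the four nodal domains of
$x_1x_2$ would form a minimal partition of $S^2$, whereas a minimal
$k$-partition of $S^2$ is nodal only if $k\le2$ \cite[Section 3]{HHT}. So the
threshold in Theorem 3 is sharp for $k=4$.

iii) The restrictions of $|(x_1^2-1)(x_2^2-1)|$ to its nine nodal domains have
quotient $4$, so $\La_9(2)\le4$. If a minimizer in $\So_9(2)$ were homogeneous
of degree $\La_9(2)$, then \eqref{polar} and \eqref{smooth} would give
$\alpha_9(2)\le4$. But $\alpha_9(2)=9/2$. Thus conclusion c) of Theorem 2 can
fail when there are too few variables.

\head{Example 9.} Efficiency alone does not imply homogeneity. Let $\nu(a)$ be
the first Gaussian Dirichlet eigenvalue of $(a,\infty)$, which is strictly
increasing in $a$. If $u\in\So_2(1)$, each set $\{u_i>0\}$ contains an
interval with eigenvalue at most $R(u_i)$, and these two intervals lie in
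complementary half-lines. Hence $R(u_1)\ge\nu(b)$ and $R(u_2)\ge\nu(-b)$ for
some $b$. It follows that the first eigenfunctions of $(a,\infty)$ and
$(-\infty,a)$ form an efficient pair for every $a$. This pair is homogeneous
only if $a=0$.

\head{Remark 10.} Theorem 1 also applies to sums of exponents, which govern
monotonicity formulas with several phases (see \cite{CTV,ST}). Let $b_k(N)$ be
the infimum of $\sum_i\alpha(\omega_i)$ over the families admissible in
($\mathcal P$). Then
\begin{equation}\label{sum}
\inf_Nb_k(N)=\lim_{N\to\infty}b_k(N)=\min_{v\in\So_k(k-1)}\sum_iR(v_i).
\end{equation}
Indeed, $b_k(N)$ is at least the right side, by \eqref{polar} and Theorem 1.
For the converse, a cut-off and \eqref{smooth} allow us to take $v$ Lipschitz
with compact support. Consider $v_i(\sqrt N\,p(x))$ on $S^{N-1}$. The density
of $\sqrt N\,p(x)$ under the uniform probability measure converges locally
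uniformly to the Gaussian density. So the Rayleigh quotient of this function
is at most $N(R(v_i)+o(1))$, and we conclude by using
$\alpha\le\lambda_1/(N-2)$.

In particular, the assertion that $b_3(N)=9/2$ for all $N$ is equivalent to
the single planar inequality $R(v_1)+R(v_2)+R(v_3)\ge9/2$ on $\So_3(2)$. Its
case $N=3$ implies the conjecture of C. Bishop \cite{B} in the form stated in
\cite{HHT}. We do not prove the planar inequality.

\head{Remark 11.} The natural candidate for ($\mathcal P$) when $N\ge k-1$ is
the Voronoi partition of $k$ equidistant points. For $k=4$ and $N=3$ this is
the tetrahedral partition. By Theorem 3 it is minimal, or uniquely minimal, in
all these dimensions as soon as it is so on $S^{k-2}$. Our arguments do not
decide this last point. Nor do they show, for $k\ge5$, that a minimizer uses
all of the $k-1$ variables.

\end{document}
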